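\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of Tensor Product Multiplicities for Kac--Moody Algebras}
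\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stembridge conjectured that if the Kronecker coefficients along a ray are all equal to one, then
they are eventually constant along every parallel ray. This is now known for branching
multiplicities of finite dimensional reductive groups.

We prove the same statement for tensor products of integrable highest weight modules of every affine
Lie algebra. We also prove it for every symmetrizable Kac--Moody algebra when the two highest
weights defining the ray have finite stabilizers in the Weyl group.

More generally, the multiplicities along such a ray either grow faster than every polynomial, or are
eventually quasi-polynomial along all parallel rays. We give a criterion that separates the two
cases. The algebra of highest weight vectors need not be finitely generated, and our main tool is a
structure theorem for its localizations.
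\end{abstract}

\section{Introduction}

Let $\g$ be a complex symmetrizable Kac--Moody algebra with Weyl group $W$, and let $V(\lambda)$ be
the integrable irreducible module of highest weight $\lambda$. For a triple $t=(\lambda,\mu;\nu)$ of
dominant integral weights, put
\[
c(t):=\dim\Hom_{\g}(V(\nu),V(\lambda)\otimes V(\mu)).
\]
Fix a triple $t_0=(\lambda_0,\mu_0;\nu_0)$ with $c(t_0)\neq0$. The sequences $c(t+nt_0)$ are
nondecreasing in $n$, and $t_0$ is called \emph{stable} if all of them are eventually constant. A
stable triple satisfies $c(nt_0)=1$ for all $n$.

Stembridge \cite{St} introduced this notion for Kronecker coefficients, and conjectured that the
necessary condition is sufficient. Sam and Snowden \cite{SS} proved the conjecture. Their work and
that of Paradan \cite{Pa} cover branching multiplicities of reductive groups in general, and hence
the case $\dim\g<\infty$. We consider the same question for infinite dimensional $\g$. We have not
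found it treated in the literature.

We say that a dominant weight is of \emph{finite type} if its stabilizer in $W$ is finite. Regular
weights are of finite type, and so are weights of positive level for an affine Lie algebra.

\begin{theorem}\label{thm:stable}
Assume that $\g$ is affine, or that $\lambda_0$ and $\mu_0$ are of finite type. If $c(nt_0)=1$ for
all $n\geq1$, then $t_0$ is stable.
\end{theorem}

If $\dim\g<\infty$, the highest weight vectors of all tensor products form a finitely generated
algebra, and $c(t+nt_0)$ is the Hilbert function of a finitely generated module. This already fails
for $\widehat{\mathfrak{sl}}_2$, where $c(nt_0)$ can grow faster than every polynomial
(Example~\ref{ex:sl2}). The next theorem says exactly when this happens. We call a coweight
\emph{proper} if it is $W$-conjugate to a dominant coweight with finite stabilizer, that is, if it
lies in the interior of the Tits cone.

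\begin{theorem}\label{thm:dichotomy}
Assume that $\lambda_0$ and $\mu_0$ are of finite type and $c(t_0)\neq0$. The following conditions
are equivalent.
\begin{enumerate}[i)]
\item There is an $e$ such that $c(nt_0)\leq n^e$ for infinitely many $n$.
\item There is a proper coweight $\tau$ such that, for all $n$,
\begin{equation}\label{eq:support}
\pair{\kappa}{\tau}\leq n\pair{\nu_0}{\tau}
\quad\text{whenever}\quad V(\kappa)\subset V(n\lambda_0)\otimes V(n\mu_0).
\end{equation}
\item For every $t$, the function $c(t+nt_0)$ is a quasi-polynomial for large $n$, and it is bounded
by a constant multiple of $c(nt_0)$.
\end{enumerate}
If $\g$ is affine with null root $\delta$, they are also equivalent to the following condition.
\begin{enumerate}[i)]
\setcounter{enumi}{3}
\item $c(n\lambda_0,n\mu_0;n\nu_0+j\delta)=0$ for all $n,j\geq1$.
\end{enumerate}
\end{theorem}

The implication from ii) to iii) holds for arbitrary weights. For $\g$ of indefinite type, we do not
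know whether the hypothesis on $\lambda_0$ and $\mu_0$ can be removed from
Theorem~\ref{thm:stable}.

The closest earlier work in infinite dimension concerns the cone spanned by the triples with
$c(t)\neq0$. Brown and Kumar \cite{BK} conjectured a system of inequalities for it, Ressayre
\cite{Re} proved their conjecture in untwisted affine type, and Kumar and Ressayre \cite{KR} studied
its faces. Polyhedral descriptions of the multiplicities in affine type are studied in \cite{LP}.
Our proofs do not use these results.

Both theorems rest on a substitute for finite generation. Let $F_0$ be a highest weight vector of
weight $\nu_0$ in $V(\lambda_0)\otimes V(\mu_0)$. Let $C$ be the degree zero part of the
localization of $\bigoplus_n V(n\lambda_0)\otimes V(n\mu_0)$ at $F_0$. We write
$\lv\oplus\bigoplus_{j\geq1}\uu_j$ for the standard parabolic subalgebra attached to $\nu_0$, with
its usual grading, and $L$, $U$ for the groups of its Levi factor and its nilradical.

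\begin{theorem}\label{thm:structure}
Assume that $\lambda_0$ and $\mu_0$ are of finite type. For every sufficiently large $k$, there are
a finitely generated $L$-algebra $A_k$ and an isomorphism of $L$-algebras
\[
C^U\simeq A_k\otimes\Sym\Bigl(\bigoplus_{j\geq k}\uu_j^*\Bigr).
\]
\end{theorem}

The proof combines the local structure theorem of Brion, Luna and Vust \cite{BLV} with the standard
charts of Kashiwara's thick flag manifold \cite{Ka89}. To obtain \eqref{eq:support}, we apply the
Hilbert--Mumford criterion to a finitely generated subalgebra of $C^U$. The resulting coweight is
positive on all roots up to a large height, apart from a bounded number of exceptions, and this
forces it to be proper. The inequality \eqref{eq:support} then confines each sequence $c(t+nt_0)$ to
the Demazure crystals of a single element of $W$. Finally, stability follows from a uniform bound
and the injectivity of multiplication by a highest weight vector, as in Kitagawa's stability theorem
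for spherical varieties \cite{Ki}.

\section{Preliminaries: Group actions on algebras}

All algebras are commutative $\CC$-algebras. If a group $M$ acts rationally on an algebra $C$ by
automorphisms, we call $C$ an \emph{$M$-algebra}.

\subsection{Split actions}

A \emph{pro-unipotent group} is a limit $M=\varprojlim M/M_j$ of a sequence of unipotent algebraic
groups, where $M=M_1\supset M_2\supset\cdots$ are closed normal subgroups. We may assume that each
$M_j/M_{j+1}$ is a vector group. A closed subgroup is called \emph{open} if it contains some $M_j$.

\begin{definition}
An $M$-algebra $C$ is \emph{split} over $M$ if there is an equivariant morphism $\Spec C\to M$,
where $M$ acts on itself by translation.
\end{definition}

In this case $\Spec C\simeq M\times\Spec C^M$, and $\Spec C^M$ is identified with the fiber over the
identity. In particular, $C^M$ is a quotient of $C$. We need some standard facts about this notion.
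Cohomology means rational cohomology.

\begin{lemma}\label{lem:split}
For an $M$-algebra $C$, the following conditions are equivalent.
\begin{enumerate}[a)]
\item $C$ is split over $M$.
\item $H^1(M,C)=0$.
\item $C^{M_{j+1}}$ is split over $M_j/M_{j+1}$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a) holds, $C\simeq\CC[M]\otimes C^M$ is an injective module, which gives b).

Assume b). The only simple $M$-module is the trivial one, so $C$ is injective. Hence $C^{M_{j+1}}$
is injective over $M/M_{j+1}$, and also over its subgroup $E=M_j/M_{j+1}$. The inclusion of the
constants in $C^{M_{j+1}}$ therefore extends to the $E$-module of affine functions on $E$. This
defines an equivariant morphism $\Spec C^{M_{j+1}}\to E$ and proves c).

Assume c). Each map $\Spec C^{M_{j+1}}\to\Spec C^{M_j}$ is a trivial torsor. Thus the maps
$\Spec C^{M_j}\to\Spec C^M$ are $M/M_j$-torsors with compatible sections. Passing to the limit gives
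a).
\end{proof}

\begin{lemma}\label{lem:perm}
Let $C$ be an $M$-algebra and $M'\subset M$ a closed subgroup.
\begin{enumerate}[i)]
\item Suppose $C$ is split over $M$. Then it is split over $M'$. If $M'$ is normal, $C^{M'}$ is
split over $M/M'$. If $M'$ is open and $C^M$ is finitely generated, $C^{M'}$ is finitely generated.
\item If $M'$ is normal, $C$ is split over $M'$, and $C^{M'}$ is split over $M/M'$, then $C$ is
split over $M$.
\item Let $z_1,\dots,z_r$ generate the unit ideal of $C^M$. If each $C[z_i^{-1}]$ is split over $M$
with finitely generated invariants, the same holds for $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\CC[M/M_j]$ is injective over the image of $M'$, so $H^1(M',\CC[M])=0$. This gives the first
assertion of i). The others follow from $C^{M'}\simeq\CC[M]^{M'}\otimes C^M$, because a homogeneous
space of a unipotent algebraic group is an affine space. Part ii) follows from the
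inflation--restriction sequence. Part iii) holds because $H^0$ and $H^1$ commute with localization
at invariants, and finite generation can be checked on a finite cover by principal open sets.
\end{proof}

\subsection{Attracting sets}

Let $L$ be a connected reductive group with a Borel subgroup and a maximal torus $T$. For an affine
$L$-variety $Y$ and a cocharacter $\tau$ of $T$, let $Y_\tau$ be the closed set of points $y$ for
which $\lim_{s\to0}\tau(s)y$ exists. For an $L$-module $E$, let $E^{\tau>0}$ be the sum of the
weight spaces on which $\tau$ is positive.

\begin{lemma}\label{lem:HM}
Let $Y$ be an irreducible affine $L$-variety.
\begin{enumerate}[i)]
\item Let $E$ be a finite dimensional $L$-module with $\CC[Y\times E]^L=\CC[Y]^L$. Then
$L\cdot(Y_\tau\times E^{\tau>0})$ is dense in $Y\times E$ for some $L$-antidominant $\tau$.
\item If $\tau$ is $L$-antidominant and $L\cdot Y_\tau$ is dense in $Y$, then
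$\pair{\gamma}{\tau}\leq0$ for every highest weight $\gamma$ of $\CC[Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Invariants do not separate $(y,e)$ from $(y,0)$, so every orbit closure meets $Y\times\{0\}$. By
the Hilbert--Mumford criterion \cite[Theorem 1.4]{Ke}, every point tends to $Y\times\{0\}$ along
some one-parameter subgroup. Hence the countably many constructible sets
$L\cdot(Y_\tau\times E^{\tau>0})$, with $\tau$ antidominant, cover $Y\times E$. One of them is
dense.

ii) A submodule of highest weight $\gamma$ does not vanish on $Y_\tau$. A weight vector that is
nonzero on $Y_\tau$ has $\tau$-weight at most $0$. Since $\tau$ is antidominant, the least
$\tau$-weight of the submodule is $\pair{\gamma}{\tau}$.
\end{proof}

\section{Preliminaries: Highest weight modules}

Our reference for Kac--Moody algebras is \cite{Kac}. Let $\g=\n^-\oplus\h\oplus\n$, with Chevalley
generators $e_i,f_i$, simple roots $\alpha_i$ and simple coroots $h_i$ for $i\in I$. We fix a
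nondegenerate invariant form with $(\alpha_i,\alpha_i)>0$. We also fix a weight lattice
$P\subset\h^*$ containing the roots. A coweight is an element of $\Hom(P,\ZZ)$. Tensor products of
the modules $V(\lambda)$ are completely reducible.

Let $w\in W$, and let $\bigoplus_{\alpha\in\Psi}\g_\alpha$ be a subalgebra of $w(\n)$. Its
completion $\prod_{\alpha\in\Psi}\g_\alpha$ is the Lie algebra of a pro-unipotent group, which acts
rationally on each $V(\lambda)$. We write $N$ for the group of $\n$.

For a dominant weight $\lambda$ of finite type, put $J=\{i:\pair{\lambda}{h_i}=0\}$. We grade $\g$
by giving $\alpha_i$ degree $0$ for $i\in J$ and degree $1$ otherwise. All graded pieces are finite
dimensional. The part of degree $0$ is a reductive algebra $\lv$. We write $\uu_j$ for the part of
degree $j\neq0$, and $U^\lambda$ for the group of $\bigoplus_{j\geq1}\uu_j$.

\subsection{Proper coweights}

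Let $\tau$ be a proper coweight. Then
\begin{equation}\label{eq:proper}
\{\alpha>0:\pair{\alpha}{\tau}\leq b\}\ \text{is a finite set of roots for every }b\in\RR.
\end{equation}
For dominant $\tau$, this is the finite dimensionality just mentioned. The general case follows
because an element of $W$ changes the sign of only finitely many roots. Moreover, $\tau$ is bounded
above on the weights of each $V(\lambda)$.

\begin{lemma}\label{lem:tits}
For every integer $D\geq0$ there is an integer $m_0(D)$ with the following properties. Let
$m\geq m_0(D)$ and let $\tau$ be a coweight.
\begin{enumerate}[i)]
\item Suppose at most $D$ positive roots of height less than $m$ are negative on $\tau$. Then $\tau$
is conjugate to a dominant coweight, and every root of height at least $m$ is nonnegative on $\tau$.
\item Suppose at most $D$ positive roots of height less than $m$ are nonpositive on $\tau$. Then
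$\tau$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m_0(D)$ larger than the heights of all roots $\pm w\alpha_i$ with $\ell(w)\leq2D$.

i) We construct a reduced word $w=s_{i_1}\cdots s_{i_l}$ such that all the roots
$\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ are negative on $\tau$. Start with $w=1$. If
$w^{-1}\tau$ is not dominant, choose $i$ with $\pair{w\alpha_i}{\tau}<0$. The root $w\alpha_i$ is
positive, since otherwise $-w\alpha_i$ would be one of the $\beta_j$. So we may append $s_i$. The
$\beta_j$ are distinct, and the process therefore stops with $l\leq D$. Now $\tau'=w^{-1}\tau$ is
dominant. A positive root that is negative on $\tau$ is made negative by $w^{-1}$, so it is one of
the $\beta_j$ and has height less than $m$.

ii) The stabilizer of $\tau'$ is generated by simple reflections. If it is infinite, it contains a
reduced word of length $D+1$. This word gives $D+1$ distinct positive roots $\gamma_j$ that vanish
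on $\tau'$, each of the form $w'\alpha_i$ with $\ell(w')\leq D$. Among the roots $\pm w\gamma_j$
there are then $D+1$ positive roots of height less than $m$ that vanish on $\tau$. This contradicts
the hypothesis.
\end{proof}

\subsection{Section rings}

Let $v_\lambda\in V(\lambda)$ be a highest weight vector, and normalize the contravariant form by
$(v_\lambda,v_\lambda)=1$. The map
\begin{equation}\label{eq:coeff}
V(\lambda)\to\CC[N],\qquad y\mapsto\varphi_y,\qquad\varphi_y(x)=(xy,v_\lambda),
\end{equation}
is injective. It takes the Cartan product $V(\lambda)\otimes V(\mu)\to V(\lambda+\mu)$ to the
product of functions. Since $\CC[N\times N]$ is a domain, multiplication by a highest weight vector
shows that
\begin{equation}\label{eq:monotone}
c(t)\leq c(t+t_0)\qquad\text{if }c(t_0)\neq0.
\end{equation}

We put $\calR(\lambda)=\bigoplus_{n\geq0}V(n\lambda)$. For a graded algebra $R$ and $F\in R_1$, we
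write $R_{(F)}$ for the degree zero part of $R[F^{-1}]$. The next lemma is a form of the local
structure theorem of \cite{BLV}.

\begin{lemma}\label{lem:BLV}
Let $R$ be a graded domain on which $\g$ acts by derivations, such that each $R_n$ is a direct sum
of modules $V(\kappa)$. Let $F\in R_1$ be a highest weight vector whose weight $\nu$ is of finite
type. Then $R_{(F)}$ is split over $U^\nu$.
\end{lemma}

\begin{proof}
We use the grading attached to $\nu$. The algebra $\lv$ acts on $F$ by the character $\nu$. For
$i\geq j\geq1$, $X\in\uu_i$ and $Y\in\uu_{-j}$, we have
\[
X\cdot\frac{YF}{F}=\frac{[X,Y]F}{F}=
\begin{cases}0&(i>j),\\ \nu([X,Y])&(i=j).\end{cases}
\]
The pairing $\nu([X,Y])$ of $\uu_j$ with $\uu_{-j}$ is nondegenerate. Indeed, it pairs only opposite
root spaces, and on $\g_\alpha\times\g_{-\alpha}$ it is the invariant form multiplied by
$(\nu,\alpha)>0$. So the functions $YF/F$ verify condition c) of Lemma~\ref{lem:split}.
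\end{proof}

The next lemma is well known for thick flag manifolds. We recall the argument of Peterson and Kac
\cite{PK}.

\begin{lemma}\label{lem:cover}
The extremal weight vectors of $V(\lambda)$ have no common zero on $\Proj\calR(\lambda)$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a prime ideal that does not contain $V(\lambda)$. Choose a weight vector
$v\in V(\lambda)\setminus\mathfrak p$ whose weight $\gamma$ makes the height of $\lambda-\gamma$
minimal. Let $\{x_a\}$ and $\{x^a\}$ be dual bases of $\g$ adapted to the root decomposition.
Comparing the Casimir operators on $V(\lambda)$ and $V(2\lambda)$, we get
\[
\sum_a(x_av)(x^av)=(\lambda,\lambda)v^2.
\]
Each term coming from a root has a factor of higher weight, which lies in $\mathfrak p$. The
remaining terms add up to $(\gamma,\gamma)v^2$. Thus $(\gamma,\gamma)=(\lambda,\lambda)$, and this
implies $\gamma\in W\lambda$ by \cite[Proposition 11.4]{Kac}.
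\end{proof}

\subsection{Demazure crystals}

Write a highest weight vector of weight $\nu$ in $V(\lambda)\otimes V(\mu)$ as
$F=v_\lambda\otimes y+\cdots$, where the omitted terms have lower weight in the first factor. The
defining relations of $V(\lambda)$ show that $F\mapsto y$ is an isomorphism onto
\[
H(t):=\{y\in V(\mu)_{\nu-\lambda}:e_i^{\pair{\lambda}{h_i}+1}y=0\text{ for all }i\}.
\]
Under the contravariant form, $H(t)$ is dual to the weight space of weight $\nu-\lambda$ in
\[
Q(\lambda,\mu):=V(\mu)\Big/\sum_i f_i^{\pair{\lambda}{h_i}+1}V(\mu).
\]

Let $B(\mu)$ be the crystal of $V(\mu)$, with highest element $b_\mu$. For $w\in W$, let $V_w(\mu)$
be the Demazure module generated under $\n$ by a vector of weight $w\mu$. We use the following
results of Kashiwara \cite{Ka91,Ka93}. See \cite{Li} for the formulation of ii) and \cite{NZ} for
that of iii).

\begin{fact}\label{fact:crystal}
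Let $w=s_{i_l}\cdots s_{i_1}$ be a reduced word.
\begin{enumerate}[i)]
\item $V(\mu)$ has a basis indexed by $B(\mu)$ such that $f_i^aV(\mu)$ is spanned by the elements
with $\varepsilon_i(b)\geq a$, and $V_w(\mu)$ is spanned by a subset $B_w(\mu)$.
\item For $a\in\ZZ_{\geq0}^l$, put $b_0=b_\mu$ and $b_j=\tilde f_{i_j}^{a_j}b_{j-1}$. Then
$a\mapsto b_l$ is a bijection onto $B_w(\mu)$ from the set of $a$ such that, for all $j$,
\[
\varepsilon_{i_j}(b_{j-1})=0,\qquad
a_j\leq\Bigl\langle\mu-\sum_{k<j}a_k\alpha_{i_k},h_{i_j}\Bigr\rangle.
\]
For these $a$, the numbers $\varepsilon_i(b_j)$ may be computed in $B(\infty)$.
\item Extend $(i_1,\dots,i_l)$ to a sequence containing each index infinitely often. Then
$B(\infty)$ embeds in the set of finitely supported integer sequences $x$, with highest element $0$.
If $\sigma_k(x)=x_k+\sum_{j>k}\pair{\alpha_{i_j}}{h_{i_k}}x_j$, then
$\varepsilon_i(x)=\max_{i_k=i}\sigma_k(x)$, and $\tilde f_i$ adds $1$ to $x_k$ for the least $k$
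attaining this maximum.
\end{enumerate}
\end{fact}

Let $c_w(t)$ be the number of $b\in B_w(\mu)$ of weight $\nu-\lambda$ such that
$\varepsilon_i(b)\leq\pair{\lambda}{h_i}$ for all $i$. By i), this is the dimension of the image of
$V_w(\mu)_{\nu-\lambda}$ in $Q(\lambda,\mu)$. Hence
\begin{equation}\label{eq:cw}
c_w(t)\leq c(t),\quad\text{with equality if and only if}\quad H(t)\cap V_w(\mu)^\perp=0.
\end{equation}

\begin{lemma}\label{lem:count}
Fix $w\in W$ and triples $t,t_0$ with $c(t_0)\neq0$. Then $c_w(t+nt_0)$ is a quasi-polynomial for
large $n$, and it is bounded by a constant multiple of $c(nt_0)$.
\end{lemma}

\begin{proof}
Apply $\tilde f_i$ to a sequence $x$ a total of $r$ times, and fix $k$ with $i_k=i$. Consider the
gap
\[
d=\varepsilon_i(x)-\max\{\sigma_j(x):j\leq k,\ i_j=i\}.
\]
While the gap is positive, a step changes a position beyond $k$ and lowers the gap by one. Once it is
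zero, it stays zero, and all steps change positions at most $k$. So exactly $\max(0,r-d)$ steps
change positions at most $k$. Also, the element
$\tilde f_{i_j}^{a_j}\cdots\tilde f_{i_1}^{a_1}(0)$ is supported in the first $j$ positions. It
follows that its coordinates, and its values under the $\varepsilon_i$, are built from $a$ by
homogeneous integral linear forms and maxima.

By Fact~\ref{fact:crystal}, there is therefore a finite union $\Sigma$ of closed rational polyhedral
cones such that
\[
c_w(t)=\#\{a\in\ZZ^l:(t,a)\in\Sigma\}.
\]
Its defining conditions include $a_j\geq0$ and $\sum_ja_j\alpha_{i_j}=\lambda+\mu-\nu$.

Let $\sigma$ be one of these cones, or an intersection of several of them. The pairs
$(n,a)\in\ZZ_{\geq0}\times\ZZ^l$ with $(t+nt_0,a)\in\sigma$ are the lattice points of a rational
polyhedron. By Gordan's lemma, they form a finitely generated module over the finitely generated
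monoid of pairs with $(nt_0,a)\in\sigma$. We grade both by $n$. The monoid has only one element of
degree $0$, and at most $c(nt_0)$ elements of degree $n$. So the Hilbert function of the module is
eventually quasi-polynomial. By \eqref{eq:monotone}, it is at most $c(nt_0)$ times the number of
generators. Inclusion--exclusion finishes the proof.
\end{proof}

\section{Stability theorem}

\subsection{Structure of the localized algebra}\label{sec:structure}

In this subsection and the next, $\lambda_0$ and $\mu_0$ are of finite type and $c(t_0)\neq0$. Then
$\nu_0$ is also of finite type. Indeed, $\nu_0-\lambda_0$ is a weight of $V(\mu_0)$, so it is
conjugate to a dominant weight, and it is nonnegative on all but finitely many positive real
coroots. The weight $\lambda_0$ is positive on all but finitely many of them. Hence so is $\nu_0$.

We use the grading attached to $\nu_0$. Put $U=U^{\nu_0}$, and let $U_k$ be the group of
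$\bigoplus_{j\geq k}\uu_j$. Let $L$ be the connected reductive group with Lie algebra $\lv$ whose
maximal torus has character lattice $P$. We set
\[
R=\bigoplus_{n\geq0}V(n\lambda_0)\otimes V(n\mu_0),\qquad C=R_{(F_0)},\qquad A=C^{\Delta U},
\]
where $\Delta$ denotes the diagonal embedding. The domains $C$ and $A$ are $L$-algebras. The highest
weight vectors for $L$ in $A$ are the quotients $F/F_0^n$, where $F\in R_n$ is a highest weight
vector for $\g$. So the set of highest weights of $A$ is
\begin{equation}\label{eq:weightsA}
\{\kappa-n\nu_0:V(\kappa)\subset V(n\lambda_0)\otimes V(n\mu_0)\}.
\end{equation}

Every element of $R$ is fixed by $U_k\times U_k$ for large $k$. For such $k$ that $F_0$ is fixed,
put
\[
\Gamma_k=\Delta U\cdot(U_k\times U_k),\qquad A_k=C^{\Gamma_k}.
\]
The $A_k$ form an increasing sequence of $L$-subalgebras with union $A$.

\begin{lemma}\label{lem:deep}
For some $k_0$, the algebra $C$ is split over $U_{k_0}\times U_{k_0}$, and its invariants under this
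group are finitely generated.
\end{lemma}

\begin{proof}
The scheme $\Proj R$ is the product of $\Proj\calR(\lambda_0)$ and $\Proj\calR(\mu_0)$. By
Lemma~\ref{lem:cover}, there is a relation
\[
\sum_{i=1}^r a_i\,q_i/F_0=1\qquad(a_i\in C),
\]
where $q_i$ is a tensor product of extremal vectors, of weights $w_i\lambda_0$ and $w_i'\mu_0$.

By Lemma~\ref{lem:BLV}, the algebra $\calR(\lambda_0)_{(v_{\lambda_0})}$ is split over
$U^{\lambda_0}$. Its invariants are the constants, because $V(n\lambda_0)^{U^{\lambda_0}}$ is one
dimensional. The same holds for $\mu_0$. Conjugating by lifts of $w_i$ and $w_i'$, we see that
$R_{(q_i)}$ is split, with constant invariants, over
\[
M^{(i)}=w_iU^{\lambda_0}w_i^{-1}\times w_i'U^{\mu_0}(w_i')^{-1}.
\]
The set of roots of each factor differs from the set of positive roots by a finite set. So we can
choose $k_0$ such that $U_{k_0}\times U_{k_0}$ is an open subgroup of every $M^{(i)}$, and fixes
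$F_0$ and all $a_i$.

By Lemma~\ref{lem:perm} i), each $R_{(q_i)}$ is split over this group with finitely generated
invariants. This remains true after we invert the invariant $F_0/q_i$, which gives
$C[(q_i/F_0)^{-1}]$. Now apply Lemma~\ref{lem:perm} iii).
\end{proof}

We have splittings over $\Delta U$ and over $U_{k_0}\times U_{k_0}$. We combine them by a limit
argument, modelled on the affineness criterion for inverse limits of schemes \cite[Appendix C]{TT}.

\begin{lemma}\label{lem:gamma}
For all large $k$, the algebra $C$ is split over $\Gamma_k$, and $A_k$ is finitely generated.
\end{lemma}

\begin{proof}
For $k\geq k_0$, put $\Gamma_k'=\Delta U_{k_0}\cdot(U_k\times U_k)$. This is an open subgroup of
$U_{k_0}\times U_{k_0}$. By Lemma~\ref{lem:perm} i), the algebra $C$ is split over $\Gamma_k'$, and
$A_k'=C^{\Gamma_k'}$ is finitely generated. The group $\Gamma_k'$ is normal in $\Gamma_k$, and the
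quotient is the algebraic group $U/U_{k_0}$.

The union of the $A_k'$ is $C^{\Delta U_{k_0}}$. It is split over $U/U_{k_0}$ by
Lemmas~\ref{lem:BLV} and~\ref{lem:perm} i). So it receives an equivariant homomorphism from
$\CC[U/U_{k_0}]$. The latter algebra is finitely generated, and hence the image lies in $A_k'$ for
all large $k$. For these $k$, the algebra $A_k'$ is split over $U/U_{k_0}$. Its algebra of
invariants $A_k$ is then a quotient of $A_k'$, so it is finitely generated. Finally, $C$ is split
over $\Gamma_k$ by Lemma~\ref{lem:perm} ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $k$ as in Lemma~\ref{lem:gamma}, and let $j\geq k$. Since $[U,U_j]\subset U_{j+1}$, the group
$\Gamma_{j+1}$ is normal in $\Gamma_j$. The quotient is
$(\uu_j\oplus\uu_j)/\Delta\uu_j\simeq\uu_j$, and $A_{j+1}$ is split over this vector group.

Consider the elements of $A_{j+1}$ whose derivatives along $\uu_j$ are all constant. They form an
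$L$-module, and taking derivatives maps it onto $\uu_j^*$. Since $L$ is reductive, this map has an
$L$-equivariant section. The section defines a morphism $\Spec A_{j+1}\to\uu_j$ that is equivariant
for both $L$ and $\uu_j$. Therefore
\[
A_{j+1}\simeq A_j\otimes\Sym(\uu_j^*)
\]
as $L$-algebras over $A_j$. The theorem follows by taking the union over $j$.
\end{proof}

\subsection{A supporting inequality}\label{sec:support}

Fix $k$ as in Theorem~\ref{thm:structure}. For $m\geq k$, put
\[
Z=\Spec A_k,\qquad E_m=\bigoplus_{k\leq j<m}\uu_j,
\]
so that $\Spec A_m=Z\times E_m$. Let $D$ be the sum of $\dim L$ and the number of positive roots of
degree less than $k$. It does not depend on $m$, so we may fix $m\geq\max(k,m_0(D))$.

\begin{lemma}\label{lem:extend}
Let $\tau$ be an $L$-antidominant coweight such that $L\cdot(Z\times E_m)_\tau$ is dense in
$Z\times E_m$. Then $\tau$ is $W$-conjugate to a dominant coweight and satisfies
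\eqref{eq:support}. If $L\cdot(Z_\tau\times E_m^{\tau>0})$ is dense, then $\tau$ is proper.
\end{lemma}

\begin{proof}
A closed subset whose $L$-translates are dense has codimension at most $\dim L$. Hence at most
$\dim L$ roots occurring in $E_m$ are negative on $\tau$. The degree of a positive root is at most
its height. So at most $D$ positive roots of height less than $m$ are negative on $\tau$.

By Lemma~\ref{lem:tits} i), the coweight $\tau$ is conjugate to a dominant one, and it is
nonnegative on $\uu_j$ for all $j\geq m$. For every $m'\geq m$, we thus have
\[
(Z\times E_{m'})_\tau=(Z\times E_m)_\tau\times\bigoplus_{m\leq j<m'}\uu_j.
\]
The $L$-translates of this set are dense in $\Spec A_{m'}$. By Lemma~\ref{lem:HM} ii), every highest
weight of $A=\bigcup A_{m'}$ is nonpositive on $\tau$. In view of \eqref{eq:weightsA}, this is
\eqref{eq:support}.

Under the last hypothesis, the same count applies to the roots that are nonpositive on $\tau$, and
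we use Lemma~\ref{lem:tits} ii).
\end{proof}

\begin{proposition}\label{prop:support}
In Theorem~\ref{thm:dichotomy}, condition i) implies condition ii).
\end{proposition}

\begin{proof}
We first show that $A^L\subset A_k$ for some $k$. For large $j$, the algebra $A$ is a polynomial
ring over $A_j$, so every element of $A\setminus A_j$ is transcendental over $A_j$. If the claim
fails, $A^L$ therefore contains $r$ algebraically independent elements for every $r$. Write them as
$F_1/F_0^p,\dots,F_r/F_0^p$, where the $F_i\in R_p$ are highest weight vectors of weight $p\nu_0$.
The monomials in $F_0,F_1,\dots,F_r$ that lie in $R_n$ are linearly independent. Hence
\[
c(nt_0)\geq\binom{\lfloor n/p\rfloor+r}{r}.
\]
For $r>e$, this contradicts i).

Enlarge $k$ so that $A^L=A_k^L$, and then choose $D$ and $m$ as above. We have
$\CC[Z\times E_m]^L=\CC[Z]^L$. Lemma~\ref{lem:HM} i) provides a coweight that satisfies both
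hypotheses of Lemma~\ref{lem:extend}.
\end{proof}

\subsection{Multiplicities along parallel rays}

In this subsection, the weights need not be of finite type.

\begin{proposition}\label{prop:demazure}
Suppose a proper coweight $\tau$ satisfies \eqref{eq:support}. Then for every triple $t$ there is a
$w\in W$ such that
\[
c(t+nt_0)=c_w(t+nt_0)\qquad\text{for all }n\geq0.
\]
\end{proposition}

\begin{proof}
Write $t=(\lambda,\mu;\nu)$ and $t+nt_0=(\lambda',\mu';\nu')$. Let $b$ be an upper bound for $\tau$
on the weights of $V(\lambda)\otimes V(\mu)$. A component $V(\kappa')$ of
$V(\lambda')\otimes V(\mu')$ occurs in $V(\kappa)\otimes V(\lambda)\otimes V(\mu)$ for some
component $V(\kappa)$ of $V(n\lambda_0)\otimes V(n\mu_0)$. Then $\kappa'-\kappa$ is a weight of
$V(\lambda)\otimes V(\mu)$, and so
\begin{equation}\label{eq:shifted}
\pair{\kappa'}{\tau}\leq n\pair{\nu_0}{\tau}+b.
\end{equation}

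Let $F\in V(\lambda')\otimes V(\mu')$ be a highest weight vector of weight $\nu'$. Suppose that
$(1\otimes\n)F\neq0$. Choose a positive root $\alpha$ of maximal height such that
$(1\otimes X)F\neq0$ for some $X\in\g_\alpha$. By maximality,
\[
(e_i\otimes1+1\otimes e_i)(1\otimes X)F=(1\otimes[e_i,X])F=0.
\]
Thus $(1\otimes X)F$ is a highest weight vector of weight $\nu'+\alpha$. By \eqref{eq:shifted}, we
have $\pair{\alpha}{\tau}\leq b-\pair{\nu}{\tau}$. By \eqref{eq:proper}, the height of $\alpha$ is
less than some integer $q$ that depends on neither $n$ nor $F$.

Let $N_q\subset N$ be the normal subgroup belonging to the roots of height at least $q$. We have
shown that $N_q$ fixes every $y\in H(t+nt_0)$. Hence the function $\varphi_y$ of \eqref{eq:coeff}
factors through $N/N_q$. This algebraic group is generated by the one-parameter subgroups
$\exp(\CC e_i)$. So it is the image of a product
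$\exp(\CC e_{j_1})\cdots\exp(\CC e_{j_r})$, where the sequence $(j_1,\dots,j_r)$ depends only on
$q$. If $y\neq0$, there are therefore $z_1,\dots,z_r\in\CC$ with
\[
\bigl(y,\ \exp(z_rf_{j_r})\cdots\exp(z_1f_{j_1})v_{\mu'}\bigr)\neq0.
\]
The second vector lies in $V_w(\mu')$, where $w$ is the Demazure product of
$s_{j_r},\dots,s_{j_1}$. The assertion now follows from \eqref{eq:cw}.
\end{proof}

\begin{proof}[Proof of the equivalence of i), ii) and iii) in Theorem~\ref{thm:dichotomy}]
By Proposition~\ref{prop:support}, i) implies ii). By Proposition~\ref{prop:demazure} and
Lemma~\ref{lem:count}, ii) implies iii), for arbitrary weights. Taking $t=0$ shows that iii) implies
i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If $\lambda_0$ and $\mu_0$ are of finite type, condition ii) holds by
Proposition~\ref{prop:support}. Otherwise $\g$ is affine, and one of the two weights has level zero.
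The corresponding module is one dimensional, so $\nu_0=\lambda_0+\mu_0$. Then ii) holds for any
regular dominant $\tau$.

In both cases iii) follows. As $c(nt_0)=1$, every sequence $c(t+nt_0)$ is bounded. It is
nondecreasing by \eqref{eq:monotone}, and hence eventually constant.
\end{proof}

\section{Affine Lie algebras}

Let $\g$ be affine, twisted or untwisted, and let $\lambda_0$ and $\mu_0$ have positive level. We
prove the remaining assertion of Theorem~\ref{thm:dichotomy}.

\begin{proof}[Proof of the equivalence of ii) and iv)]
All positive multiples of $\delta$ are roots. By \eqref{eq:proper}, a proper coweight is positive on
$\delta$. So ii) implies iv).

Assume iv), and use the notation of Section~\ref{sec:support}. The null root is a character of $L$.
Let $\CC_\delta$ be the corresponding one dimensional module. By \eqref{eq:weightsA}, the algebra
$A$ has no semi-invariant of weight $j\delta$ with $j\geq1$. This means that
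\[
\CC[Z\times E_m\times\CC_\delta]^L=\CC[Z\times E_m]^L.
\]
Apply Lemma~\ref{lem:HM} i) with $Y=Z\times E_m$ and $E=\CC_\delta$. We obtain an $L$-antidominant
$\tau$ such that $L\cdot(Z\times E_m)_\tau$ is dense and $\pair{\delta}{\tau}>0$. By
Lemma~\ref{lem:extend}, it satisfies \eqref{eq:support} and is conjugate to a dominant coweight
$\tau'$. Since $\pair{\delta}{\tau'}>0$, some simple root is nonzero on $\tau'$. Every proper
subdiagram of an affine Dynkin diagram is of finite type, so $\tau$ is proper.
\end{proof}

\begin{example}\label{ex:sl2}
Let $\g=\widehat{\mathfrak{sl}}_2$, and let $\Lambda_0$ be the basic weight. The conformal vector of
the coset construction \cite{GKO} is a highest weight vector of weight $2\Lambda_0-2\delta$ in
$V(\Lambda_0)\otimes V(\Lambda_0)$. The triple $(\Lambda_0,\Lambda_0;2\Lambda_0-2\delta)$ violates
iv), because the Cartan component $V(2\Lambda_0)$ also occurs. Hence
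\[
c(n\Lambda_0,n\Lambda_0;2n\Lambda_0-2n\delta)
\]
grows faster than every polynomial in $n$. In particular, the highest weight vectors along this ray
do not form a finitely generated algebra.
\end{example}

\begin{thebibliography}{99}

\bibitem{BLV} M.~Brion, D.~Luna and Th.~Vust.
Espaces homog\`enes sph\'eriques.
\emph{Invent. Math.}, 84:617--632, 1986.

\bibitem{BK} M.~Brown and S.~Kumar.
A study of saturated tensor cone for symmetrizable Kac--Moody algebras.
\emph{Math. Ann.}, 360:901--936, 2014.

\bibitem{GKO} P.~Goddard, A.~Kent and D.~Olive.
Unitary representations of the Virasoro and super-Virasoro algebras.
\emph{Comm. Math. Phys.}, 103:105--119, 1986.

\bibitem{Kac} V.~G. Kac.
\emph{Infinite dimensional Lie algebras}.
Cambridge University Press, third edition, 1990.

\bibitem{Ka89} M.~Kashiwara.
The flag manifold of Kac--Moody Lie algebra.
In \emph{Algebraic analysis, geometry, and number theory}, pages 161--190.
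Johns Hopkins Univ. Press, 1989.

\bibitem{Ka91} M.~Kashiwara.
On crystal bases of the $q$-analogue of universal enveloping algebras.
\emph{Duke Math. J.}, 63:465--516, 1991.

\bibitem{Ka93} M.~Kashiwara.
The crystal base and Littelmann's refined Demazure character formula.
\emph{Duke Math. J.}, 71:839--858, 1993.

\bibitem{Ke} G.~R. Kempf.
Instability in invariant theory.
\emph{Ann. of Math.}, 108:299--316, 1978.

\bibitem{Ki} M.~Kitagawa.
Stability of branching laws for highest weight modules.
\emph{Transform. Groups}, 19:1027--1050, 2014.

\bibitem{KR} S.~Kumar and N.~Ressayre.
On the faces of the tensor cone of symmetrizable Kac--Moody Lie algebras.
Preprint, 2019.

\bibitem{Li} P.~Littelmann.
Cones, crystals, and patterns.
\emph{Transform. Groups}, 3:145--179, 1998.

\bibitem{NZ} T.~Nakashima and A.~Zelevinsky.
Polyhedral realizations of crystal bases for quantized Kac--Moody algebras.
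\emph{Adv. Math.}, 131:253--278, 1997.

\bibitem{Pa} P.-E. Paradan.
Stability property of multiplicities of group representations.
\emph{J. Symplectic Geom.}, 17:1389--1426, 2019.

\bibitem{PK} D.~H. Peterson and V.~G. Kac.
Infinite flag varieties and conjugacy theorems.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 80:1778--1782, 1983.

\bibitem{Re} N.~Ressayre.
On the tensor semigroup of affine Kac--Moody Lie algebras.
\emph{J. Amer. Math. Soc.}, 35:309--360, 2022.

\bibitem{SS} S.~V Sam and A.~Snowden.
Proof of Stembridge's conjecture on stability of Kronecker coefficients.
\emph{J. Algebraic Combin.}, 43:1--10, 2016.

\bibitem{St} J.~R. Stembridge.
Generalized stability of Kronecker coefficients.
Preprint, 2014.

\bibitem{TT} R.~W. Thomason and T.~Trobaugh.
Higher algebraic $K$-theory of schemes and of derived categories.
In \emph{The Grothendieck Festschrift, Vol. III}, pages 247--435. Birkh\"auser, 1990.

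\bibitem{LP}
Tensor product multiplicity for affine Lie algebras via Laurent phenomenon algebras.
Preprint, arXiv:2612.40444.

\end{thebibliography}

\end{document}
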